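\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cond}{Conditions}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Behrend-type bounds for a quadric]
{Behrend-type bounds for a diagonal quadric in dense variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a translation invariant system of one linear and one diagonal quadratic
equation in $s\geq 12$ variables, with at least two coefficients of each sign.
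We show that a subset of $\{1,\ldots,N\}$ without non-trivial solutions has size
$O(N\exp(-(\log N)^{\gamma}))$ for every
$\gamma<\frac12-\frac{1}{2\lfloor s/4\rfloor-2}$. The proof is a density increment
argument on quadratic Bohr sets, driven by an entropy form of almost-periodicity.
\end{abstract}
\maketitle

\section{Introduction}

The simplest non-linear relative of the equation in Roth's theorem is the system
\begin{equation}\label{sys}
\begin{split}
\lambda_1x_1^2+\ldots+\lambda_sx_s^2&=0,\\
\lambda_1x_1+\ldots+\lambda_sx_s&=0,
\end{split}
\end{equation}
with integer coefficients and variables in a set $\A\subset[N]=\{1,\ldots,N\}$.
A solution is \emph{trivial} if two of the $x_i$ coincide. We ask how large $\A$ can be
if all solutions are trivial, under the conditions of Keil \cite{Keil}.

\begin{cond}\ \\
(i) $\lambda_1+\ldots+\lambda_s=0$,\\
(ii) $s\geq7$ and no $\lambda_i$ is zero,\\
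(iii) each sign occurs at least twice among the $\lambda_i$.
\end{cond}

Smith \cite{Smith} obtained $|\A|\ll N(\log\log N)^{-c}$ for $s\geq9$. Keil reached
$s\geq7$ with $c=1/15$, and Henriot \cite{Hen} improved the bound to $N(\log N)^{-c}$.
Chow, Prendiville and Vazquez \cite{CPV} showed that dense sets contain the expected
order of solutions. The strongest bound so far is indirect. A recent preprint of OpenAI
\cite{OAI} bounds sets without $k$-term progressions by $O(N\exp(-(\log N)^{c_k}))$,
and every long enough progression contains a non-trivial solution of \eqref{sys}.
The required length $k$, and with it the exponent, depends on the coefficients.

Our exponent is explicit, is independent of the coefficients, and tends to $1/2$.

\begin{thm}\label{main}
Assume the conditions above and let $s\geq12$. Put
\[
b=\lfloor s/4\rfloor,\qquad \gamma_s=\frac12-\frac1{2b-2},
\]
and let $0<\gamma<\gamma_s$. If \eqref{sys} has only trivial solutions in
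$\A\subset[N]$, then
\[
|\A|\leq CN\exp\big(-(\log N)^{\gamma}\big),
\]
where $C$ depends only on $\gamma$ and the $\lambda_i$.
\end{thm}

Thus $\gamma_{12}=1/4$, $\gamma_{16}=1/3$, $\gamma_{24}=2/5$ and
$\gamma_s=1/2-O(1/s)$. For comparison, the exponent of Schoen and Sisask \cite{SS} for
the linear equation alone is $1/5$. Dropping the linear equation instead, we obtain a
quantitative form of a theorem of Browning and Prendiville \cite{BP} for our coefficients.

\begin{cor}
For $\lambda_i,\gamma,C$ as in Theorem \ref{main}, every subset of $[N]$ of density
greater than $C\exp(-(\log N)^\gamma)$ contains distinct $x_1,\ldots,x_s$ with
$\lambda_1x_1^2+\ldots+\lambda_sx_s^2=0$.
\end{cor}

We obtain nothing new for $7\leq s\leq11$, and we do not claim that the theorem is sharp.
The value $1/2$ is the natural limit of the method: the density increment does not see
the signs of the coefficients, and Behrend's example \cite{Beh} forbids a larger exponent
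for a linear equation with one negative coefficient. One would like to know whether
$|\A|\ll N^{1-c}$ holds for \eqref{sys}. We can neither prove nor disprove this. It would
imply a power saving for some linear equations of genus one, and so answer a question of
Ruzsa \cite{Ruz} in the negative.

There are two main ingredients. The first is an almost-periodicity theorem in which the
rank is nearly linear in the logarithm of the inverse density (Theorem \ref{AP}). Its proof
combines the sampling of Croot and Sisask \cite{CS}, the sifting of Kelley and Meka
\cite{KM} and a version of Chang's lemma \cite{Chang}. Comparing an extremiser with its
modifications by means of entropy is an idea from \cite{GGMT}, and conditioning on
samples to remove correlations is familiar from \cite{RT}. The closest earlier results
are those of Sanders \cite{San}, their recent improvements by Fei \cite{Fei} and by
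Hosseini, Kelley and Lovett \cite{HKL}, and Raghavan's Freiman--Ruzsa theorem \cite{Rag}.

The second ingredient makes the parabola $(x,x^2)$ equidistribute with respect to a Bohr set.
The usual procedure \cite{GT,CPV} removes rational relations one at a time, at a cost
which is quadratic in the rank. We remove only those which occur in large families, and
show that the others are harmless (Lemma \ref{count}). The underlying fact, that sums of
fractions with unrelated denominators rarely coincide, also drives the work of Bloom and
Maynard \cite{BM} and of Green and Sawhney \cite{GS} on square differences.

\section{Notation and Remarks}\label{notation}

Let $e(x)=\exp(2\pi ix)$, let $\|\cdot\|$ be the distance to $0$ in $\T=\R/\Z$, and put
$\iota(x)=(x,x^2)$. Norms and convolutions of finitely supported functions on $\Z^2$
refer to counting measure. We write
\[
\widehat f(\alpha)=\sum_nf(n)e(\alpha\cdot n),\qquad
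f\circ f(h)=\sum_nf(n)f(n+h),\qquad f(S)=\sum_{n\in S}f(n).
\]
A \emph{measure} is a finitely supported probability measure, and $\mu_S$ is the uniform
measure on $S$. Shannon entropy and mutual information are denoted by $\HH$ and $\II$.

Implied constants may depend on $\gamma$ and the $\lambda_i$, but not on the small
constants $\epsilon,\eta$ until these are fixed. The integer $N$ is large in terms of all
of them, and $o(1)$ refers to $N\to\infty$. Put
\begin{gather*}
\LL=\log N,\qquad \ell=\log\LL,\qquad L=\LL^\gamma,\qquad
Z=\LL^{(1-\gamma/\gamma_s)/13},\\
\kappa=Z^{-10}L^{-2/(b-2)},\qquad K=\lceil e^{\ell^2}\rceil,\qquad
W=\lfloor\log\ell\rfloor!\,.
\end{gather*}
Then $W\leq\LL$, and
\begin{equation}\label{par}
L^2/\kappa=\LL/Z^3,\qquad \ell^{O(1)}=o(Z),\qquad \LL^{O(1)}=o(K),\qquad
K^{O(1)}=o(2^Z).
\end{equation}

\emph{Heights.} Given a length $M$, define for $\alpha\in\T^2$
\[
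\la\alpha\ra=M\|\alpha_1\|+M^2\|\alpha_2\|,\qquad
H(\alpha)=\min_{q\in\N}\big(q+\la q\alpha\ra\big).
\]
A set is \emph{separated} if $\la\alpha-\alpha'\ra\geq1$ for any two distinct elements.
Directly from the definition,
\begin{equation}\label{height}
H(\alpha\pm\alpha')\leq H(\alpha)H(\alpha'),\qquad
\operatorname{meas}\{H\leq Q\}\ll Q^3M^{-3}.
\end{equation}
In particular $\int H^{-a}\ll M^{-3}$ for fixed $a>3$.

\emph{Bohr sets.} For a finite set $\Gamma\subset\T^2$ and $h\in\Z^2$ let
\[
|h|_\Gamma=\max\Big\{1_{h\notin W\Z^2},\ |h_1|/M,\ |h_2|/M^2,\
\max_{\theta\in\Gamma}\|\theta\cdot h\|\Big\},
\]
and put $B_\Gamma(\rho)=\{h:|h|_\Gamma\leq\rho\}$. By the pigeonhole principle,
\begin{equation}\label{bohr}
|B_\Gamma(\rho')|\geq(\rho'/3\rho)^{|\Gamma|+2}|B_\Gamma(\rho)|\qquad
(0<\rho'\leq\rho<1).
\end{equation}
For $B=B_\Gamma(\rho)$ write $B^+=B_\Gamma(\rho+\rho\LL^{-2})$. Following Bourgain \cite{Bou}, we call
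$B$ \emph{regular} if $|B^+|\leq(1+\LL^{-1/2})|B|$. If $|\Gamma|\leq2\LL$ and
$\rho\leq1/2$, then \eqref{bohr} shows that $[\rho/2,\rho]$ contains a regular radius.

\emph{Weights.} All polynomials are real and of degree at most two. Let $\Phi$ be a
finite set of polynomials and $P$ an arithmetic progression. A function
$w:P\to(0,\infty)$ is \emph{$(\Phi,R)$-smooth} if
\[
|\log w(x)-\log w(x')|\leq R\max_{\phi\in\Phi}\|\phi(x)-\phi(x')\|
\qquad(x,x'\in P),
\]
an empty maximum being zero. Let $\delta(P,\Phi,R)$ be the largest value of
$w(\A\cap P)/w(P)$ for such $w$. If $P$ is partitioned into progressions, then one of
them has at least the same value of $\delta$.

\emph{Stable progressions.} If $P=\{a+qx:x\in[M]\}$ and
$\phi(a+qx)=\alpha\cdot\iota(x)+\alpha_0$, we call $\alpha\in\T^2$ the \emph{frequency}
of $\phi$ on $P$ and put $\la\phi\ra_P=\la\alpha\ra$. Let $\Xi(\Phi,X)$ be the set of
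integer combinations of $\Phi$ with coefficients in $[-X,X]$. We say that $P$ is
\emph{stable} for $\Xi(\Phi,X)$ if the following holds for all $Y\subset\Xi(\Phi,X)$
which are separated with respect to $\la\cdot\ra_P$, all $q\in\N$ and all $Q\geq q$:
\begin{equation}\label{stable}
\la q\phi\ra_P\leq Q\ \text{ for all }\phi\in Y\quad\Longrightarrow\quad|Y|\leq Q^{1/Z}.
\end{equation}

\section{Proof of Theorem \ref{main}}

The theorem follows by iterating the next proposition, which is proved in
Section~\ref{sec-sol}. Let $\lambda_0=|\lambda_1\cdots\lambda_s|$.

\begin{prop}\label{inc}
There is a constant $\epsilon>0$ with the following property. Let $R\in\N$,
$\Phi'=\{\phi/\lambda_0:\phi\in\Phi\}$ and $R'=K^{b+7}R$, and assume that
\begin{equation}\label{size}
(|\Phi|+1)\log R'\leq\LL/Z^2.
\end{equation}
Let $P\subset[N]$ be a progression of length at least $\sqrt N$ which is stable for
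$\Xi(\Phi',R'^2)$, and let $\delta=\delta(P,\Phi,R)\geq e^{-L}$. If $\A$ contains only
trivial solutions, then there are $r\geq0$ and a set $\Psi$ of at most $r+2$ polynomials with
\[
\delta(P,\Phi'\cup\Psi,R')\geq e^{\epsilon+\kappa r}\delta.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $|\A|\geq e^{-L}N$, and start with $P=[N]$, $\Phi=\emptyset$, $R=1$.
In each round we shrink $P$, without decreasing $\delta(P,\Phi,R)$, until it is stable for
$\Xi(\Phi',R'^2)$. We then apply Proposition \ref{inc} and continue with $\Phi'\cup\Psi$
and $R'$. Since $\delta\leq1$, at most $L/\epsilon$ rounds can be completed, and the
numbers $r$ add up to at most $L/\kappa$. So we always have $|\Phi|\ll L/\kappa$ and
$\log R'\ll L\ell^2$, which gives \eqref{size} by \eqref{par}. We reach a contradiction
once we show that the shrinking can always be done with $|P|\geq\sqrt N$.

Identify $P$ with $[M]$. On a subprogression $P'=\{a+qx:x\in[M']\}$ with $M'\geq2$ the
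frequency $\alpha$ becomes $(q\alpha_1+2aq\alpha_2,q^2\alpha_2)$. Here $|a|\leq M$ and
$qM'\leq2M$, so
\begin{equation}\label{mono}
\la\phi\ra_{P'}\leq8\la\phi\ra_P.
\end{equation}
If $P$ is not stable, there are a separated set $Y$ with $|Y|\geq2$ and
$q\leq Q:=|Y|^Z$ such that $\la q\phi\ra_P\leq Q$ on $Y$. Partition $[M]$ into
progressions of difference $q$ and length between $M/Q^4$ and $3M/Q^4$, and pass to one
on which $\delta$ has not decreased. By the formula for the new frequency,
$\la\phi\ra_{P'}\leq1/Q\leq2^{-Z}$ for all $\phi\in Y$.

Let $Y_1,\ldots,Y_T$ be the first $T\leq\LL$ sets met in this way, counted over all
rounds, with $Y_t$ leading from $P_{t-1}$ to $P_t$. We claim that the sums
$\phi_1+\ldots+\phi_T$ with $\phi_t\in Y_t$ are distinct. If two of them agree and $t$ is
the last index with $\phi_t\neq\phi_t'$, then \eqref{mono} gives
\[
1\leq\la\phi_t-\phi_t'\ra_{P_{t-1}}\leq8\sum_{i<t}\la\phi_i-\phi_i'\ra_{P_i}
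\leq16T2^{-Z},
\]
which is false. The sets $\Xi(\Phi',R'^2)$ increase from round to round, so all the sums
lie in the current $\Xi(\Phi',TR'^2)$. Hence
\[
2^T\leq|Y_1|\cdots|Y_T|\leq(2TR'^2+1)^{|\Phi|}\leq\exp(O(\LL/Z^2)).
\]
So there are $o(\LL)$ steps in total, and together they shorten $P$ by a factor of at most
$\prod_t|Y_t|^{4Z}=N^{o(1)}$. In particular each of the partitions exists.
\end{proof}

\section{A general theorem on almost periods}\label{sec-AP}

Let $u\geq0$ be a non-zero finitely supported function on $\Z^2$, let $S$ be a finite set
and let $0<\tau\leq1/8$. Define
\[
\NN_\tau(u,S)=\max_\mu|S|^{-2\tau}\|u*\mu^{1-\tau}\|_2^2,
\]
where $\mu$ runs over the measures on $S$. By H\"older's inequality,
$g=|S|^{-\tau}\mu^{1-\tau}$ satisfies
\begin{equation}\label{gE}
g(E)\leq(|E|/|S|)^\tau\qquad(E\subset S),
\end{equation}
and a measure $v$ on $S$ satisfies $\|v\|_{1/(1-\tau)}\leq\|v\|_2^{2\tau}$. Therefore
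\begin{equation}\label{Nbasic}
\|u*\mu_S\|_2^2\leq\NN_\tau(u,S)\leq\|u\|_2^2,\qquad
\|u*v\|_2^2\leq(|S|\,\|v\|_2^2)^{2\tau}\NN_\tau(u,S).
\end{equation}
In this section and the next we fix $\Gamma$ with $|\Gamma|\leq\LL$ and write
$B(\rho)=B_\Gamma(\rho)$.

\begin{thm}\label{AP}
Let $\LL^{-b}\leq\tau\leq1/Z$, $1\leq c\leq\LL$ and $\rho\leq1/2$. Suppose that
$S^+=S+B(\rho)$ has $|S^+|\leq2|S|$, and that $\NN_\tau(u,S)\geq e^{-c}\|u\|_2^2$. Then
there is $\Delta\subset\T^2$ with $|\Delta|\ll Zc/\tau$ such that every measure $\nu$ on
$B_{\Gamma\cup\Delta}(\rho/K)$ satisfies
\[
\NN_\tau(u*\nu,S^+)\geq e^{-Z\tau c-o(1)}\NN_\tau(u,S).
\]
\end{thm}

We need two lemmata. For $p\in\N$ put $\tau_p=\frac12(1-(1-2\tau)^p)$. From
$1-e^{-x}\geq x/(1+x)$ we get $1/\tau_p\leq1/(p\tau)+2$.

\begin{lem}\label{schur}
Let $\|u\|_2=1$, $k=u\circ u$ and $\Theta=|S|^{2\tau}\NN_\tau(u,S)$. For every measure
$\mu$ on $S$ and every $p\in\N$,
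\[
\sum_{x,y}(\mu(x)\mu(y))^{1-\tau_p}k(x-y)^p\leq\Theta^{\tau_p/\tau}.
\]
\end{lem}

\begin{proof}
The case $p=1$ is the definition of $\Theta$. Put $u_\omega(x)=u(\omega-x)$, so that
$k(x-y)=\sum_\omega u_\omega(x)u_\omega(y)$. Expand one factor of $k^{p+1}$ in this way
and apply the case $p$ to each term. This bounds the sum for $p+1$ by
\[
\Theta^{\tau_p/\tau}\sum_\omega\|\mu^{1-\tau_{p+1}}u_\omega\|^2_{1/(1-\tau_p)}.
\]
Since $\tau_{p+1}=\tau_p+\tau(1-2\tau_p)$, we have
$\mu^{1-\tau_{p+1}}=(\mu^{1-\tau})^{1-2\tau_p}(\mu^{1/2})^{2\tau_p}$. By H\"older's
inequality in $x$ and then in $\omega$, the sum over $\omega$ is at most
\[
\Big(\sum_\omega\|\mu^{1-\tau}u_\omega\|_1^2\Big)^{1-2\tau_p}
\Big(\sum_\omega\|\mu^{1/2}u_\omega\|_2^2\Big)^{2\tau_p}\leq\Theta^{1-2\tau_p}.\qedhere
\]
\end{proof}

Taking $\mu=\mu_S$ and undoing the normalisation, we obtain
\begin{equation}\label{Lp}
\|u\circ u\|_{L^p(\mu_S\circ\mu_S)}\leq
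\NN_\tau(u,S)\big(\|u\|_2^2/\NN_\tau(u,S)\big)^{2p\tau}.
\end{equation}
The next lemma lets us square $\tau$ at the cost of a logarithm.

\begin{lem}\label{stage}
Let $\tau^2\leq\tau'\leq\tau$ and $\Lambda\geq1$. Let $T=-T$ be a finite set containing
$0$, and let $S^+\supset S+\lceil1/\tau\rceil T$ (an iterated sumset) satisfy
$|S^+|\leq2|S|$. If $\NN_\tau(u,S)\geq e^{-\tau\Lambda}\|u\|_2^2$, then there is a measure
$\mu$ on $S^+$ such that $u'=|S^+|^{-\tau}u*\mu^{1-\tau}$ satisfies
\[
\NN_{\tau'}(u',T)\geq e^{-O(\tau'\Lambda\log(1/\tau))}
\max\big\{\|u'\|_2^2,\ 4^{-\tau}\NN_\tau(u,S)\big\}.
\]
\end{lem}

\begin{proof}
Normalise $\|u\|_2=1$, and put $k=u\circ u$ and $\psi=-\log k\geq0$. For $S_i=S+iT$ write
\[
\Theta_i=|S_i|^{2\tau}\NN_\tau(u,S_i)=|S^+|^{2\tau}e^{-\tau\Lambda_i}
\qquad(0\leq i\leq\lceil1/\tau\rceil).
\]
The $\Lambda_i$ decrease and lie in $[0,3\Lambda]$. Fix $i$ with
$\Lambda_i-\Lambda_{i+1}\leq3\tau\Lambda$. For a random variable $x$ in $S^+$ let
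$D(x)=\log|S^+|-\HH(x)\geq0$. If $x,y\in S_{i+1}$ have the same law, then Lemma
\ref{schur} for this law, and Jensen's inequality for the joint law, give
\begin{equation}\label{lower}
\Lambda_{i+1}\leq2D(x)+\Big(\frac1{p\tau}+2\Big)\big(\II(x;y)+p\,\E\psi(x-y)\big)
\qquad(p\in\N).
\end{equation}

\emph{Step 1: a nearly extremal independent pair.} Let $\sigma$ be a measure on $S_i$
attaining $\Theta_i$, and put $f=\sigma^{1-\tau}$ and $a_\omega=u*f(\omega)$. Choose
$\omega$ with probability $a_\omega^2/\Theta_i$, and then $X,Y$ independently with law
$fu_\omega/a_\omega$. The law of $(X,Y)$ is $f(x)f(y)k(x-y)/\Theta_i$, and that of
$(X,\omega)$ is $f(x)u_\omega(x)a_\omega/\Theta_i$. Their relative entropies with respect
to $\sigma(x)\sigma(y)$ and $\sigma(x)u_\omega(x)^2$ are non-negative. With
$h=-\E\log\sigma(X)$ this says
\[
2\tau h\geq\E\psi(X-Y)+\log\Theta_i,\qquad
\E\log\frac{a_\omega}{u_\omega(X)}\geq\log\Theta_i-\tau h.
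\]
The second inequality gives $\HH(X|\omega)\geq(1-2\tau)h+\log\Theta_i$. Insert the first
and fix a suitable $\omega$. We get independent $X,Y$ with a common law $\mu$ on $S_i$
such that
\begin{equation}\label{upper}
2D(X)+(1/\tau-2)\bar\psi\leq\Lambda_i,\qquad\text{where }\bar\psi=\E\psi(X-Y).
\end{equation}
In particular $D(X)\ll\Lambda$ and $\bar\psi\ll\tau\Lambda$.

\emph{Step 2: a hidden translate.} Let $t$ be uniform on $T$ and let $X_1,X_2,\ldots$ have
law $\mu$, all independent. Put $x_j=X_j-t$, $\mathcal F_m=(x_1,\ldots,x_m)$ and
\[
c_m=\II(t;x_{m+1}|\mathcal F_m)=\HH(x_{m+1}|\mathcal F_m)-\HH(X).
\]
Then $c_0\leq D(X)$ and $c_m-c_{m+1}=\II(x_{m+1};x_{m+2}|\mathcal F_m)\geq0$. Apply
\eqref{lower} to $(x_{m+1},x_{m+2})$ conditionally on $\mathcal F_m$, average, and use
\eqref{upper}. This gives
\[
2c_m\leq O(p\tau\Lambda)+\Big(\frac1{p\tau}+2\Big)(c_m-c_{m+1}).
\]
For $8\leq n\leq1/\tau$ take $p=\lceil4/(n\tau)\rceil$ and sum over $n\leq m<2n$. We find
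$2nc_{2n}\leq O(\Lambda)+\frac12nc_n$. Hence $c_m\ll\Lambda/(m+1)$ for $m\leq1/\tau$,
and there is an $m$ between $1/(2\tau)$ and $1/\tau$ with
\begin{equation}\label{cm}
c_m-c_{m+1}\ll\tau^2\Lambda,\qquad
\II(t;\mathcal F_m)=\sum_{j<m}c_j\ll\Lambda\log(1/\tau).
\end{equation}

\emph{Step 3: conclusion.} Condition on $\mathcal F_m$. Let $\pi$ be the conditional law
of $t$, and let $(x,y)=(x_{m+1},x_{m+2})$. With $\tilde\pi(t)=\pi(-t)$, the quantity
$J=\|u*\mu^{1-\tau}*\tilde\pi^{1-\tau'}\|_2^2$ equals
\[
\sum_{x,y,t_1,t_2}k(x-y)\big(\mu(x+t_1)\mu(y+t_2)\big)^{1-\tau}
\big(\pi(t_1)\pi(t_2)\big)^{1-\tau'}.
\]
Given $(x,y)$, draw $t_1$ from the law of $t$ given $x$, and independently $t_2$ from the
law of $t$ given $y$. The quadruple has law
\[
\frac{\mathbb P(x,y)}{\mathbb P(x)\mathbb P(y)}\,\mu(x+t_1)\pi(t_1)\,\mu(y+t_2)\pi(t_2),
\]
so Jensen's inequality gives
$\log J\geq-\bar\psi-\II(x;y)+2\tau\HH(X)+2\tau'\HH(\pi)$. By \eqref{upper} and \eqref{cm},
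the average of this over $\mathcal F_m$ is at least
\[
\log\Theta_i+2\tau'\log|T|-O(\tau'\Lambda\log(1/\tau)).
\]
The lemma follows, because $|S^+|^{-2\tau}\Theta_i$ is at least $\|u'\|_2^2$ and at least
$4^{-\tau}\NN_\tau(u,S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AP}]
Put $\tau_*=\tau/(Zc)$, $\tau^{(0)}=\tau$ and
$\tau^{(i+1)}=\max\{(\tau^{(i)})^2,\tau_*\}$. Then $\tau^{(m)}=\tau_*$ for some
$1\leq m\ll1$. Let $S_0=S$ and $\rho_0=\rho$, and for $i\geq1$ choose regular sets
$S_i=B(\rho_i)$ with $\rho_i\asymp\rho_{i-1}\tau_*\LL^{-3}$. Apply Lemma \ref{stage} to
$S_i$, with $T=S_{i+1}$, for $i=0,\ldots,m-1$. We start with $\Lambda=c/\tau$, and
$\Lambda\leq\ell^{O(1)}c/\tau$ throughout. The result is a function
$u_m=u*f_0*\cdots*f_{m-1}$, with $\|f_i\|_1\leq1$ and $f_0=|S^+|^{-\tau}\mu^{1-\tau}$ for
a measure $\mu$ on $S^+$, such that
\begin{equation}\label{um}
\NN_{\tau_*}(u_m,S_m)\geq(1-o(1))\|u_m\|_2^2,\qquad
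\|u_m\|_2^2\geq e^{-Z\tau c-o(1)}\NN_\tau(u,S).
\end{equation}
Let $g=|S_m|^{-\tau_*}\pi^{1-\tau_*}$ attain $\NN_{\tau_*}(u_m,S_m)$. Since
$|\widehat g|\leq1$, Parseval's identity shows that a proportion $1-o(1)$ of
$\int|\widehat{u_m}|^2$ comes from $\Sigma=\{|\widehat g|\geq0.99\}$.

For as long as possible, choose $\theta_i\in\Sigma$ and
$h_i\in B_{\Gamma\cup\{\theta_1,\ldots,\theta_{i-1}\}}(\LL\rho/K)$ with
$\|\theta_i\cdot h_i\|\geq1/4$. Suppose that this can be done $n=\lceil C/\tau_*\rceil$
times. Choose $|\zeta_i|=1$ with $\zeta_i\widehat g(\theta_i)>0$, and put
\[
F(x)=\frac1n\sum_{i\leq n}\operatorname{Re}\zeta_ie(\theta_i\cdot x),\qquad
E=\{x\in S_m:F(x)\geq0.9\}.
\]
Then $\sum gF\geq0.99$, so $g(E)\geq0.9$, and $|E|\geq e^{-1/\tau_*}|S_m|$ by \eqref{gE}.
Now let $y=\sum\omega_ih_i$ with independent uniform $\omega_i\in\{0,1\}$. For fixed $x$,
deleting the terms $\omega_lh_l$ with $l>i$ changes the $i$-th summand of $F(x+y)$ by
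$o(1)$. After the deletion, its mean given $\omega_1,\ldots,\omega_{i-1}$ is at most
$|1+e(\theta_i\cdot h_i)|/2\leq2^{-1/2}$. By Azuma's inequality, $F(x+y)\geq0.9$ has
probability at most $e^{-c'n}$ with an absolute $c'>0$. As $E-y\subset S_m^+$, summing
over $x\in S_m^+$ gives $|E|\leq2e^{-c'n}|S_m|$. This is a contradiction for large $C$.

So the process stops with a set $\Delta=\{\theta_i\}$ of size $O(1/\tau_*)$. If
$\theta\in\Sigma$ and $h\in B_{\Gamma\cup\Delta}(\rho/K)$, then
$\|\theta\cdot lh\|<1/4$ for all $1\leq l\leq\LL$, whence $\|\theta\cdot h\|\leq1/\LL$.
Thus $\widehat\nu=1+o(1)$ on $\Sigma$, and
\[
\NN_\tau(u*\nu,S^+)\geq\|u*f_0*\nu\|_2^2\geq\|u_m*\nu\|_2^2\geq(1-o(1))\|u_m\|_2^2.
\]
The theorem follows from \eqref{um}.
\end{proof}

\section{Counting solutions of a linear equation}\label{sec-lin}

Fix regular Bohr sets $B_i=B(\rho_i)$ for $1\leq i\leq b+1$, where $\rho_1=\rho_2\leq1/2$
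and $\rho_{i+1}\leq\rho_i/K$ for $i\geq2$. Put $\rho_*=\rho_{b+1}/K^3$. For a measure $u$ let
\[
d_i(u)=\log(|B_i^+|\,\|u\|_2^2).
\]
Call $u$ \emph{$(\sigma,\eta,\rho)$-spread} in $B_i$ if for every finite
$\Delta\subset\T^2$ there is a measure $\nu$ on $B_{\Gamma\cup\Delta}(\rho)$ with
$d_i(u*\nu)\leq\eta+\sigma|\Delta|$. Convolving $u$ with a measure preserves this property
and does not increase $d_i(u)$.

\begin{prop}\label{linear}
Let $\eta>0$ be a sufficiently small constant. For $1\leq i\leq b$ let $v_i$ be a measure
on $B_i$ which is $(Z\kappa,\eta,\rho_*)$-spread in $B_i$ and has $d_i(v_i)\ll L$. Then
$v_1*\cdots*v_b(0)\geq1/(2|B_1^+|)$.
\end{prop}

\begin{lem}\label{hyp}
Let $u$ be a measure on $B(\rho_1+2\rho_3)$ which is $(\sigma,\eta,b\rho_*)$-spread in
$B_1$, where $\eta\leq1/2$ and $\tau=Z^2\sigma\in[\LL^{-b},1/Z]$. Let $d_1(u)\leq c$ with
$1\leq c\leq\LL$. If $S=B(\rho)$ with $\rho_i\leq\rho\leq\rho_i(1+1/K)$ for some $i\geq3$, then
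\[
0\leq\log\big(|B_1^+|\,\NN_\tau(u,S)\big)\leq\eta+O(Z\tau c)+o(1).
\]
\end{lem}

\begin{proof}
The measure $u*\mu_S$ is supported on $B_1^+$, so the lower bound follows from
\eqref{Nbasic}. Hence $\NN_\tau(u,S)\geq e^{-c}\|u\|_2^2$. Apply Theorem \ref{AP} with
radius $\rho_{b+1}/K$, and take the measure $\nu$ which spreadness provides for the
resulting $\Delta$. Then
\[
d_1(u*\nu)\leq\eta+O(c/Z),\qquad
\NN_\tau(u,S)\leq e^{Z\tau c+o(1)}\NN_\tau(u*\nu,S^+).
\]
Repeat this with $u*\nu$, $S^+$ and $\max\{1,\eta+O(c/Z)\}$ in place of $u,S,c$. After
$O(1)$ steps we have a measure with $d_1\leq\eta+o(1)$, and we finish with \eqref{Nbasic}.
During these steps the sets $S$ stay between $B_i$ and $B_i^+$, and the measures $u*\mu_S$
stay on $B_1^+$, so each application is justified.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Put $j=\lfloor b/2\rfloor$, $U_i=v_1*v_3*\cdots*v_{2i-1}$ and $\sigma_i=Z^{5i-4}\kappa^i$.
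We claim for $1\leq i\leq j$ that
\begin{equation}\label{chain}
U_i\text{ is }(\sigma_i,O(\eta),i\rho_*)\text{-spread in }B_1,\qquad
d_1(U_i)\ll\eta+(Z^5\kappa)^{i-1}L.
\end{equation}
This holds for $i=1$. Assume it for some $i<j$. Given $\Delta$, let $\nu,\nu'$ be the
measures provided for $U_i$ and $v_{2i+1}$. Then $d_1(U_i*\nu)$ and
$d_{2i+1}(v_{2i+1}*\nu')$ are at most some $c\ll1+\min\{L,Z\kappa|\Delta|\}$. Lemma
\ref{hyp} with $S=B(\rho_{2i+1}+\rho_*)$ and \eqref{Nbasic} give
\[
d_1(U_{i+1}*\nu*\nu')\leq O(\eta)+O(Z^3\sigma_ic)\leq O(\eta)+\sigma_{i+1}|\Delta|.
\]
The same argument without $\nu,\nu'$, and with $c\ll L$, bounds $d_1(U_{i+1})$. This
proves \eqref{chain}.

The conclusion for $U=U_j$ holds equally for $U'=v_2*v_4*\cdots*v_{2j}$. Put
$V=|B_1^+|$, $f=U-\mu_{B_1^+}$ and $f'=U'-\mu_{B_1^+}$. By regularity, on $B(4\rho_3)$ we have
\begin{equation}\label{bal}
V\,U*U'=1+V\,f*f'+o(1),\qquad V\,U\circ U=1+V\,f\circ f+o(1).
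\end{equation}
If $b=2j$, then $(Z^5\kappa)^{j-1}L=o(1)$. So $V\|f\|_2^2=e^{d_1(U)}-1\ll\eta$, and
likewise for $f'$. The Cauchy--Schwarz inequality gives $V\,U*U'(0)=1+O(\eta)$, as required.

Let $b=2j+1$. Here we use the unbalancing and lifting arguments of Kelley and Meka
\cite{KM}; see also \cite{BS}. Put $p=2\lceil L\rceil$ and $p'=\lceil p/\eta\rceil$. Let
$\nu_1,\nu_2$ be the uniform measures on $B(\rho_b+\rho_{b+1})$ and $B_{b+1}$. For
$\tau=Z^2\sigma_j$ and $c=1+d_1(U)$ we have
\[
L\tau c\ll(Z^5\kappa)^jL+(Z^5\kappa)^{2j-1}L^2\ll Z^{-5}.
\]
By Lemma \ref{hyp}, \eqref{Lp} and \eqref{bal}, the function $F=V\,f\circ f$ satisfies
$\|1+F\|_{L^{p'}(\nu_1*\nu_1)}\leq1+O(\eta)$. All moments of $F$ are non-negative, because
$F$ and $\nu_1*\nu_1$ have non-negative Fourier transforms. So
$\binom{p'}{p}\E F^p\leq e^{O(p)}$, which gives $\|F\|_{L^p(\nu_1*\nu_1)}\ll\eta$. In the
same way $\|V\,f'\circ f'\|_{L^p(\nu_2*\nu_2)}\ll\eta$.

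For $t=(0,t_2,\ldots,t_p)\in(\Z^2)^p$ let $f_t(y)=\prod_if(y+t_i)$ and
$f'_t(y)=\prod_if'(y-t_i)$. Then $(f*f')^p=\sum_tf_t*f_t'$ and
$(f\circ f)^p=\sum_tf_t\circ f_t$, and similarly for $f'$. Two applications of the
Cauchy--Schwarz inequality give
\[
\|f*f'\|^p_{L^p(\nu_1*\nu_2)}\leq\sum_t\|f_t*\nu_1\|_2\|f'_t*\nu_2\|_2
\leq\|f\circ f\|_{L^p(\nu_1*\nu_1)}^{p/2}\|f'\circ f'\|_{L^p(\nu_2*\nu_2)}^{p/2}.
\]
Since $\mu_{B_b}\leq2\nu_1*\nu_2$, we deduce $\|V\,f*f'\|_{L^p(\mu_{B_b})}\ll\eta$. By
H\"older's inequality, $V|f*f'*v_b(0)|\ll\eta e^{d_b(v_b)/p}\ll\eta$. Now \eqref{bal}
completes the proof.
\end{proof}

\section{Lemmata on stable progressions}\label{sec-stable}

From now on we work under the hypotheses of Proposition \ref{inc}. By translation and
dilation invariance we may identify $P$ with $[M]$, where $\sqrt N\leq M\leq N$, and assume
$\A\subset[M]$. Let $\Gamma$ be the set of frequencies of $\Phi'$, and $\Xi$ that of
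$\Xi(\Phi',R'^2/K)$. Property \eqref{stable} applies to sums of at most $K$ elements of
$\Xi$. These sums take at most $e^D$ values, where $D=3\LL/Z^2$.

\begin{lem}\label{count}
{\rm(a)} Every $\xi\in\Xi$ has $\la\xi\ra\leq1/K$ or $H(\xi)\geq K$.

{\rm(b)} If $Q\geq1$ and $S\subset\Xi$ is a separated set on which $H\leq Q$, then
$|S|\leq Q^{1/100}$.
\end{lem}

\begin{proof}
(a) If $\la\xi\ra>1/K$, then $\la n\xi\ra\geq1$ for some $n\leq K$. If also $H(\xi)<K$,
then $\{0,n\xi\}$ violates \eqref{stable} with $Q=K^2$.

(b) We have $|S|\leq e^D$, and \eqref{stable} applies to any two elements of $S$ with $Q^2$
in place of $Q$. So we may assume $Z/3\leq\log Q\leq100D$. For each $\xi\in S$ fix
$\bar\xi\in\T^2$ of finite order at most $Q$ with $\la\xi-\bar\xi\ra\leq Q$. Put
$\vartheta=\ell^{-2}$. Call a non-empty $S'\subset S$ \emph{$n$-thin} if the sums
$\bar\xi_1+\ldots+\bar\xi_n$ with $\xi_i\in S'$ take at most $Q^{\vartheta n}$ values.

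\emph{Claim.} If $S'$ is $n$-thin, then there is $q\leq Q^{3n/\vartheta}$ such that
$S''=\{\xi\in S':q\bar\xi=0\}$ has at least $Q^{-6\vartheta}|S'|$ elements.

Choose $\xi_1,\ldots,\xi_n\in S'$ uniformly and independently. Let $q_i$ be the order of
$\bar\xi_i$, and let $\sigma=\sum\bar\xi_i$. Call a prime power $p^k$ \emph{popular} if
$\mathbb P(p^k\mid q_1)\geq\vartheta/n$. The least common multiple $q^*$ of the popular
prime powers satisfies $\log q^*\leq(n/\vartheta)\E\log q_1$. Hence
$q(\sigma)=q^*\operatorname{ord}(\sigma)$ is at most $Q^{2n/\vartheta}$. Put
$e_i=q_i/\gcd(q_i,q(\sigma))$. A prime power which divides $q_i$ but not $q(\sigma)$ is
unpopular, and it must divide some other $q_j$. Therefore $\E\log e_i\leq\vartheta\log Q$,
and at least half of all tuples have $e_1\cdots e_n\leq Q^{2\vartheta n}$. There are at most
$Q^{4\vartheta n}\zeta(2)^n$ such vectors $(e_i)$. Given $\sigma$ and $(e_i)$, the order of
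$\bar\xi_i$ divides the known number $q(\sigma)e_i\leq Q^{3n/\vartheta}$. If $m$ is the
largest possible size of $S''$, it follows that
$\frac12|S'|^n\leq Q^{5\vartheta n}2^nm^n$. The claim follows, as $Q^\vartheta\geq4$.

Let $n_0$ be the least power of two with $\vartheta n_0\log Q\geq D$. Then $n_0\leq\LL$ and
$Q^{n_0}=M^{o(1)}$. For $n\leq n_0$, two different sums $\bar\xi_1+\ldots+\bar\xi_n$ have
$\la\cdot\ra$-distance at least $MQ^{-2n}$. So the corresponding sums $\xi_1+\ldots+\xi_n$
have distance at least $1$. In particular $S$ is $n_0$-thin, unless it is empty.

Now let $S'$ be $n$-thin, where $n\leq n_0$ is a power of two, and take $q$ and $S''$ from the
claim. Each sum $\xi$ of at most $n$ elements of $S''$ has
$\la q\xi\ra\leq qnQ\leq Q^{5n/\vartheta}$. By \eqref{stable}, a separated set of such sums
has at most $Q^{5n/(\vartheta Z)}\leq Q^{\vartheta n/2}$ elements. So $S''$ is $(n/2)$-thin if
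$n\geq2$, and $|S''|\leq Q^\vartheta$ if $n=1$. After $O(\ell)$ steps we obtain
$|S|\leq Q^{O(\vartheta\ell)}$, which proves (b).
\end{proof}

Let $\mathcal D=\{n\in\Z^2:|n_i|\leq CM^i\}$ for a sufficiently large constant $C$.

\begin{lem}\label{equi}
Let $\beta(n)=\sum_\xi a_\xi e(\xi\cdot n)$ be non-negative, with all $a_\xi\geq0$. Suppose
that its frequencies and their differences lie in $\Xi$, and that
$\sum_{\la\xi\ra\leq1/K}a_\xi=1$.

{\rm(a)} For all $\alpha$ and $Q\geq1$ we have
$\sum_{H(\alpha+\xi)\leq Q}a_\xi\ll Q^{1/50}$.

{\rm(b)} If $f$ is supported on $\mathcal D$, with $\|f\|_1\leq A$ and
$|\widehat f|\leq AH^{-1/10}$, then
\[
\sum_nf(n)\beta(n)=\sum_nf(n)+O(AK^{-1/20}).
\]
\end{lem}

\begin{proof}
Let $m\geq1$ be the maximum of $\sum_{\la\xi-\xi_0\ra<1}a_\xi$ over the frequencies $\xi_0$
of $\beta$. The differences of the frequencies in (a) have height at most $Q^2$. So Lemma
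\ref{count}(b), applied to a translate of a maximal separated subset, bounds the sum in (a)
by $mQ^{1/50}$.

In (b), the frequencies with $\la\xi\ra\leq1/K$ contribute $\sum f+O(A/K)$. By Lemma
\ref{count}(a) and dyadic summation, the others contribute $O(mAK^{-1/20})$.

It remains to show that $m\ll1$. Take $f=\mu_S\circ\mu_S$ with $S=[M]\times[M^2]$. Then
$0\leq\widehat f\ll H^{-2}$. If $\la\xi-\xi_0\ra<1$, then $\widehat f(\xi-\xi_0)\geq1/2$ by
Lemma \ref{count}(a). Hence, for the maximising $\xi_0$,
\[
m/2\leq\sum_\xi a_\xi\widehat f(\xi-\xi_0)\leq\sum_nf(n)\beta(n)\leq1+o(m).\qedhere
\]
\end{proof}

\section{Finding solutions of the system}\label{sec-sol}

We now prove Proposition \ref{inc}. Suppose that its conclusion fails. For finite
$\Delta\subset\T^2$ let $\Psi_\Delta$ consist of $x/W$, $x/2M$ and the polynomials
$\theta\cdot\iota(x)$ with $\theta\in\Delta$. Then
\begin{equation}\label{noinc}
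\delta([M],\Phi'\cup\Psi_\Delta,R')\leq e^{\epsilon+\kappa|\Delta|}\delta.
\end{equation}
We shall deduce that $\A$ contains a non-trivial solution if $\epsilon$ is small.

\subsection*{Choosing the weights}
For $t=1,2,3$ put $R_t=K^tR$ and
\[
\beta^{(t)}(n)=c_t\Big(N^{-10}+\prod_{\theta\in\Gamma}\cos^{2R_t^2}(\pi\theta\cdot n)\Big),
\]
where $c_t$ gives the normalisation in Lemma \ref{equi}. The constant term of the product is
at least $(2R_t^2+1)^{-|\Gamma|}$, so $c_t=N^{o(1)}$. The \emph{core} of $\beta^{(t)}$ is the
set where $\|\theta\cdot n\|\leq\LL/R_t$ for all $\theta\in\Gamma$. Outside the core we have
$\beta^{(t)}\leq N^{-9}$. The logarithmic derivative of $\cos^{2R_t^2}(\pi x)$ is
$O(\LL R_t)$ for $\|x\|\leq\LL/R_t$, and elsewhere its derivative is $O(N^{-10})$. Thus
\begin{equation}\label{lip}
|\log\beta^{(t)}(n+h)-\log\beta^{(t)}(n)|\ll\LL^2R_t\max_{\theta\in\Gamma}\|\theta\cdot h\|.
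\end{equation}

For $z\in[M]\times[M^2]$ consider $\beta^{(t)}(\lambda_i(\iota(x)-z))$. By Lemmata
\ref{equi}(b) and \ref{weyl}, its mean over $x\in[M]$ is $1+o(1)$, and so is its mean over
$z$. By \eqref{noinc},
\[
\delta_{i,t}(z):=\frac1M\sum_{x\in\A}\beta^{(t)}(\lambda_i(\iota(x)-z))
\leq(1+O(\epsilon))\delta.
\]
Let $w$ be a $(\Phi,R)$-smooth weight attaining $\delta$, and define
\[
\tilde w(z)=\min_{x\in[M]}w(x)\exp\Big(R\max_{\theta\in\Gamma}
\|\lambda_0\theta\cdot(\iota(x)-z)\|\Big).
\]
If $\lambda_i(\iota(x)-z)$ is in the core of $\beta^{(t)}$, then
$\tilde w(z)=(1+o(1))w(x)$. Multiply by the restriction of $\beta^{(t)}$ to its core, and
average over $z$ and over $x\in[M]$ or $x\in\A$. This gives
\[
\E_z\tilde w(z)=(1+o(1))w([M])/M,\qquad
\E_z\tilde w(z)\delta_{i,t}(z)\geq(1-o(1))w(\A)/M.
\]
So some $z$ has $\sum_{i,t}\delta_{i,t}(z)\geq(3s-o(1))\delta$. Fix this $z$. By the upper bound,
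\begin{equation}\label{dens}
\delta_{i,t}(z)\geq(1-O(\epsilon))\delta\qquad\text{for all }i,t.
\end{equation}

\subsection*{Blocks of variables}
Partition $\{1,\ldots,s\}$ into blocks $I_1,\ldots,I_b$ of size at least four, and fix
$i_j\in I_j$. Put $\beta_1=\beta_2=\beta^{(1)}$ and $\beta_j=\beta^{(2)}$ for $j\geq3$. With
$y_i=\lambda_i(\iota(x_i)-z)$, the system \eqref{sys} reads $\sum y_i=0$. Let $r_j$ be the law
of $\sum_{i\in I_j}y_i$ for independent uniform $x_i\in[M]$. Define
\[
r_j'(n)=M^{-|I_j|}\sum_{\substack{x\in[M]^{I_j}\\ \sum y_i=n}}\
\prod_{i\in I_j\setminus\{i_j\}}\beta^{(3)}(y_i),\qquad \Pi_j=\beta_jr_j'.
\]
Define $G_j$ like $\Pi_j$, but with $x\in\A^{I_j}$ and an additional factor
$\delta^{-|I_j|}$. Finally put
\[
\Omega=B_\emptyset(1/W),\qquad \tilde r_j=r_j*\mu_\Omega,\qquad
T_j=\beta_j\tilde r_j,\qquad E_j=r_j'-\tilde r_j.
\]
All these functions are supported on $\mathcal D$, and $\beta_j(\mathcal D)\ll M^3$ by Lemma
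\ref{equi}(b).

\begin{lem}\label{L2}
We have $\|r_j\|_2^2\ll M^{-3}$ and $\|r_j-\tilde r_j\|_2^2=o(M^{-3})$. Moreover,
\[
\sum_n\beta_j(n)E_j(n)^2=o(M^{-3}),\qquad \|T_j\|_1=1+o(1),
\]
and $\|(T_j-\tilde r_j)*\tilde r_l\|_\infty=o(M^{-3})$ for all $j,l$.
\end{lem}

\begin{proof}
Let $Q_0=\lfloor\log\ell\rfloor$, so that $W=Q_0!$. Lemma \ref{weyl} gives
$|\widehat{r_j}|\ll H^{-1.9}$, and $\widehat{\mu_\Omega}=1+O(Q_0/W)$ where $H\leq Q_0$. The
first two estimates follow from \eqref{height}. The last two follow from Lemma \ref{equi}(b),
applied to $\tilde r_j$ and to $M^3\tilde r_j(\cdot)\tilde r_l(n-\cdot)$. Indeed, the Fourier
transform of the latter at $\xi$ is
\[
\ll M^3\int H(\alpha)^{-1.9}H(\alpha+\xi)^{-1.9}\,d\alpha\ll H(\xi)^{-1/10}.
\]

For the remaining estimate let $\pi_i$ be the law of $y_i$, and put
$h(\alpha)=\min_{\xi\in\Xi}H(\alpha+\xi)\leq H(\alpha)$. By Lemmata \ref{weyl} and
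\ref{equi}(a), the Fourier transform of $\beta^{(3)}\pi_i$ is $O(h^{-0.47})$. If
$H(\alpha)\leq Q_0$, its value at $\alpha$ is $\widehat{\pi_i}(\alpha)+O(Q_0K^{-1/20})$, by
Lemma \ref{equi}(b) for $\pi_i(n)e(\alpha\cdot n)$. Treating $H\leq Q_0$ and $H>Q_0$
separately, we get
\[
|\widehat{E_j}|\leq o(1)\,H^{-0.4}h^{-1.4}\qquad\text{on }\T^2.
\]
Let $a_\xi=a_{-\xi}$ be the coefficients of $\beta_j$. By Parseval's identity,
$\sum\beta_jE_j^2$ is at most
\[
o(1)\sum_\xi a_\xi\int\frac{h(\alpha)^{-2.8}+h(\alpha+\xi)^{-2.8}}
{H(\alpha)^{0.4}H(\alpha+\xi)^{0.4}}\,d\alpha\leq o(1)\int H^{-0.4}h^{-2.8},
\]
where we used symmetry and Lemma \ref{equi}(a). If $H(\alpha)\leq Q$ and
$h(\alpha)\leq Q'\leq Q$, then $H(\alpha+\xi)\leq2Q'$ for some $\xi$ in a fixed maximal
separated subset of $\Xi\cap\{H\leq Q^2\}$. By Lemma \ref{count}(b), such $\alpha$ form a set
of measure $O(Q^{0.02}Q'^3M^{-3})$. Summing over dyadic $Q'\leq Q$, we see that the last
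integral is $O(M^{-3})$.
\end{proof}

Choose Bohr sets $B_j$ as in Section \ref{sec-lin}, with $\rho_1\asymp1/(K^4R)$ and
$\rho_{j+1}\asymp\rho_j/K$ for $j\geq2$. Then $\rho_*\gg K^{-b-6}/R$, and $|B_j|=M^3N^{o(1)}$
by \eqref{bohr} and \eqref{size}. For $h\in B_1^+$ we have
\begin{equation}\label{flat}
\beta_j(n+h)=(1+o(1))\beta_j(n),\qquad \tilde r_j(n+h)=\tilde r_j(n)+o(M^{-3}).
\end{equation}
The second estimate holds because translation by $h$ changes $\mu_\Omega$ by $o(M^{-3/2})$ in
$\ell^2$.

Let $B=B_{\Gamma\cup\Delta}(\rho)$ with $\rho_*/2\leq\rho\leq\rho_1$. We claim that, for all $n$,
\begin{equation}\label{dom}
G_j(n+B)\leq e^{s(\epsilon+\kappa|\Delta|)}\big(\Pi_j(n+B^+)+N^{-100}\big).
\end{equation}
To see this, majorise the indicator function of $n+B$ at $y=\sum_{i\in I_j}y_i$ by
\[
\exp\big(-\LL^4\rho^{-1}\max\{0,|y-n|_{\Gamma\cup\Delta}-\rho\}\big),
\]
which is at most $e^{-\LL^2}$ outside $n+B^+$. We have
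$|\lambda_i(\iota(x)-\iota(x'))|_{\Gamma\cup\Delta}\ll
W\max_\phi\|\phi(x)-\phi(x')\|$, where $\phi$ runs over $\Phi'\cup\Psi_\Delta$. So the
product of this majorant with the weights defining $\Pi_j$ is
$(\Phi'\cup\Psi_\Delta,R')$-smooth in each $x_i$. Now apply \eqref{noinc} to one variable at
a time.

In the other direction,
\begin{equation}\label{mass}
\|G_j\|_1\geq1-O(\epsilon).
\end{equation}
Indeed, if the $y_i$ with $i\neq i_j$ lie in the core of $\beta^{(3)}$, then
$\beta_j(y)=(1+o(1))\beta_j(y_{i_j})$. The sum over such $x$ factorises, and \eqref{dens} applies.

\subsection*{Choosing the centres}
Call $n$ \emph{good} for the block $j$ if
\begin{gather}
\beta_j(n)\geq\epsilon,\qquad \tilde r_j(n)\geq\epsilon M^{-3},\label{G1}\\
E_j^2*\mu_{B_j^+}(n)\leq\epsilon^2\tilde r_j(n)^2,\label{G2}\\
G_j*\mu_{B_j}(n)\geq(1-\sqrt\epsilon)T_j(n).\label{G3}
\end{gather}
The points which fail \eqref{G1} have $T_j$-mass $O(\epsilon)$. Those which satisfy
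\eqref{G1} but fail \eqref{G2} have $T_j$-mass at most
$\epsilon^{-3}M^3\sum\beta_j\cdot(E_j^2*\mu_{B_j^+})$, which is $o(1)$ by \eqref{flat} and Lemma
\ref{L2}. These two results and the Cauchy--Schwarz inequality also give
$\|\Pi_j*\mu_{B_j^+}-T_j\|_1=o(1)$. So by \eqref{dom}, we have
$G_j*\mu_{B_j}\leq(1+O(\epsilon))T_j$ up to an error of $\ell^1$-norm $o(1)$. With
\eqref{mass} this yields $\|G_j*\mu_{B_j}-T_j\|_1\ll\epsilon$. Altogether, the bad points have
$T_j$-mass $O(\sqrt\epsilon)$.

By Lemmata \ref{keil} and \ref{L2},
\[
\sum_{n_1+\ldots+n_b=0}\tilde r_1(n_1)T_2(n_2)\cdots T_b(n_b)
=r_1*\cdots*r_b(0)+o(M^{-3})\gg M^{-3}.
\]
Also $\|\tilde r_j*T_l\|_\infty\ll M^{-3}$ for all $j,l$. Since $b\geq3$, the terms in which
one of $n_2,\ldots,n_b$ is bad contribute $O(\sqrt\epsilon M^{-3})$. If $n_3,\ldots,n_b$ are
good, they lie in the core of $\beta^{(2)}$, and \eqref{lip} gives
$\tilde r_1(n_1)T_2(n_2)\leq2T_1(n_1)\tilde r_2(n_2)$. So the terms in which only $n_1$ is
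bad also contribute $O(\sqrt\epsilon M^{-3})$. For small $\epsilon$ we can therefore fix good
points $n_1,\ldots,n_b$ with sum zero.

\subsection*{Conclusion}
Put $m_j=G_j(n_j+B_j)$ and $v_j(h)=m_j^{-1}G_j(n_j+h)1_{B_j}(h)$. By \eqref{G1} and
\eqref{G3},
\[
m_j\geq(1-\sqrt\epsilon)T_j(n_j)|B_j|\geq N^{-o(1)}.
\]
By \eqref{flat}, \eqref{G1} and \eqref{G2},
\begin{equation}\label{loc}
\|\Pi_j1_{n_j+B_j^+}\|_2\leq(1+O(\epsilon))T_j(n_j)|B_j^+|^{1/2}
\leq(1+O(\sqrt\epsilon))\,m_j|B_j^+|^{-1/2}.
\end{equation}
As $G_j\leq\delta^{-s}\Pi_j$, it follows that $d_j(v_j)\ll L$.

Next we check that $v_j$ is $(Z\kappa,O(\sqrt\epsilon),\rho_*)$-spread in $B_j$. If
$|\Delta|>L/\kappa$, take for $\nu$ the point mass at zero. Otherwise choose a regular
$B=B_{\Gamma\cup\Delta}(\rho)$ with $\rho_*/2\leq\rho\leq\rho_*$. The measure $v_j*\mu_B$ is
supported on $B_j+B$, and $B_j+B+B^+\subset B_j^+$. So \eqref{dom}, Young's inequality and
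\eqref{loc} give
\[
d_j(v_j*\mu_B)\leq O(\sqrt\epsilon)+2s\kappa|\Delta|,
\]
as required.

Fix $\epsilon$ so small that Proposition \ref{linear} applies as well. Then
\[
G_1*\cdots*G_b(0)\geq m_1\cdots m_b\;v_1*\cdots*v_b(0)\geq M^{-3}N^{-o(1)}.
\]
The left hand side counts the solutions of \eqref{sys} in $\A$, each with weight at most
$M^{-s}N^{o(1)}$. Hence there are at least $M^{s-3-o(1)}$ solutions. By Lemma \ref{keil} one
of them is non-trivial. This contradiction proves Proposition \ref{inc}. \qed

\appendix
\section{Estimates from the circle method}

\begin{lem}\label{weyl}
Let $V(\alpha)=\sum_{x\leq M}e(\alpha\cdot\iota(x))$. For each fixed integer $\lambda\neq0$
we have $V(\lambda\alpha)\ll MH(\alpha)^{-0.49}$.
\end{lem}

\begin{proof}
Since $H(\alpha)\leq|\lambda|H(\lambda\alpha)$, we may take $\lambda=1$. Let $q$ attain
$H=H(\alpha)$. By \cite[Theorems 7.2 and 7.3]{Vau}, $V(\alpha)$ differs by $O(H)$ from the
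product of a normalised Gauss sum, of size $O(q^{-1/2})$, and an integral of size
$O(M(H/q)^{-1/2})$. This settles the case $H\leq M^{2/3}$.

By \cite[Theorem 5.1]{Baker}, for fixed $\varepsilon>0$ the inequality
$|V(\alpha)|\geq M^{1/2+\varepsilon}$ implies $H\ll M^{\varepsilon}(M/|V(\alpha)|)^2$.
Dirichlet's theorem gives $H\ll M$ for all $\alpha$. So
$V(\alpha)\ll M^{1+\varepsilon}H^{-1/2}$ always, which settles the case $H>M^{2/3}$.
\end{proof}

\begin{lem}\label{keil}
The system \eqref{sys} has $\gg M^{s-3}$ solutions in $[M]$, of which $O(M^{s-4})$ are trivial.
\end{lem}

\begin{proof}
The lower bound, under conditions (i)--(iii), is \cite[Proposition 7.1]{Keil}. If $x_i=x_j$
is fixed, then by Lemma \ref{weyl} and \eqref{height} the number of choices for the other
variables is $\ll M^{s-2}\int H^{-0.49(s-2)}\ll M^{s-5}$.
\end{proof}

\end{document}
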